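# Rigidity of Spacetime Quasicrystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Boyle and Mygdalas recently built quasicrystals in Minkowski spacetime by cutting and projecting Lorentzian lattices. We prove a converse: in three or more spacetime dimensions, enough Lorentz symmetry *forces* this construction. Suppose a Delone set of finite local complexity is symmetric under an irreducible subgroup of the Lorentz group. Then the group lies in an arithmetic lattice of simplest type, and the set lies in the corresponding cut-and-project set with a spherical window. This determines all irreducible symmetry groups of such patterns. The statement fails in $1+1$ dimensions. We also show that an irreducible symmetry is compatible with local scale invariance exactly when it is crystallographic. Finally, a self-dual Lorentzian lattice of rank $N$ yields a $d$-dimensional quasicrystal ($3\le d<N$) with cocompact Lorentz symmetry exactly when $d$ divides $N$. Thus ${\rm I}_{7,1}$ gives such a quasicrystal in $3+1$ dimensions, and no even self-dual lattice does.

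## I. Introduction

The Penrose tiling combines sharp diffraction, a rotational symmetry forbidden to crystals, and an inflation rule. All three can be explained by viewing it as an irrational slice of a higher-dimensional lattice [1]. In Euclidean space, however, symmetry does not imply such a description, since a highly disordered pattern can also have five-fold symmetry.

Boyle and Mygdalas [2] carried the symmetric cut-and-project (sC&P) scheme over to Minkowski spacetime. They obtained $(1+1)$D quasicrystals from ${\rm I}_{3,1}$ and $(3+1)$D quasicrystals from ${\rm II}_{9,1}$. The symmetry groups they exhibit are infinite cyclic or dihedral, and preserve a timelike plane. They asked which other non-crystallographic groups occur. Mygdalas's thesis [3] extends the scheme and reports further symmetries, obtained by folding and unfolding in work partly due to Thorne. These patterns have also been studied as causal sets [3, 4].

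In this paper we assume no higher-dimensional lattice, window, repetitivity or diffraction property. We start from an arbitrary Delone set with finitely many local configurations, whose symmetry group singles out no subspace of spacetime. From this we *derive* the lattice, the irrational slice and the bounded window.

Several earlier results are related. Garipov and Churkin [5] studied when quasicrystallographic groups in Minkowski space are projections of crystallographic ones. That question concerns invariant modules, whereas our restriction comes from the existence of a discrete pattern. Meyer and Lagarias found arithmetic restrictions on the *dilations* of Delone sets [6, 7]. Cabezas and Petite [8] found substitution patterns with symmetry ${\rm GL}(d,\mathbb Z)$. The existence half of our theorem is the classical restriction of scalars, and we claim no priority for it or for individual Coxeter examples. The new part is the converse. Its one deep input is a theorem of He and de Saxcé [9] on random walks on tori, which extends [10].

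The paper is organized as follows.

Sec. II collects background. Sec. III states the classification (Theorem 1) and proves it by recovering the three ingredients of the sC&P scheme in turn. Sec. IV gives consequences for forbidden symmetries, diffraction and scale invariance. Sec. V treats self-dual lattices and gives a counterexample in $1+1$ dimensions. Sec. VI discusses the scope of the results. Three appendices contain the more technical proofs.

## II. Background Material

### A. Point Sets and Their Symmetries

Let $V=\mathbb R^{s,1}$ and $d=s+1$. We assume $d\ge3$ except in Sec. V D. Fix a rest frame, and let $|\cdot|$ be its Euclidean norm.

A set $P\subset V$ is **Delone** if its points are uniformly separated and every closed ball of some radius $R\ge1$ meets it. It has **finite local complexity** (FLC) if its difference set $D=P-P$ has finitely many points in each ball. It is a **Meyer set** if $D$ is uniformly separated. None of these properties depends on the frame.

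A group $G\subset O(s,1)$ consists of **quasi-symmetries** of $P$ if, for each $g\in G$, the sets $gP$ and $P$ have the same finite patches up to translation. Exact invariance is a special case. We will use two consequences:

$$
gD=D,\qquad gP\text{ meets every closed ball of radius }R\qquad(g\in G).\tag{1}
$$

### B. Irreducible Lorentz Groups

We call $G$ **irreducible** if it preserves no subspace other than $0$ and $V$. For $d\ge3$, this holds exactly when the Zariski closure of $G$ contains $SO(s,1)$ [11]. Every discrete group of finite covolume is irreducible, as are many much smaller groups.

An irreducible $G$ has the following properties.

* Each finite-index subgroup is irreducible and spans ${\rm End}(V)$.
* No orbit of a nonzero covector lies in a finite union of proper subspaces.
* Some sequence $g_j/\|g_j\|$, with $g_j\in G$, converges to a matrix of rank one.

The first two follow from Zariski density. The third holds because $G$ is unbounded and a Lorentz matrix $g$ has singular values $\|g\|,1,\dots,1,\|g\|^{-1}$.

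### C. Arithmetic sC&P Schemes

An **arithmetic scheme** $(K,q,L)$ consists of:

* a totally real number field $K\subset\mathbb R$ of degree $r$, and the $K$-span $V_K$ of a basis of $V$;
* a positive multiple $q$ of the Minkowski form which is $K$-valued on $V_K$, and whose conjugates $q_\sigma$ are positive definite for all embeddings $\sigma\neq{\rm id}$ of $K$;
* a free abelian subgroup $L\subset V_K$ of rank $N=rd$.

Put $V_\sigma=V_K\otimes_{K,\sigma}\mathbb R$, and write $v^\sigma$ for the image of $v$ in $V_\sigma$. The **internal space** is $V_{\rm in}=\bigoplus_{\sigma\ne{\rm id}}V_\sigma$, and $v_{\rm in}=(v^\sigma)_{\sigma\neq{\rm id}}$. The map $v\mapsto(v,v_{\rm in})$ identifies $L$ with a lattice in $V\oplus V_{\rm in}$. This lattice carries the rational form ${\rm Tr}_{K/\mathbb Q}\,q$, of signature $(N-1,1)$.

Let $O(q,L)$ be the group of Lorentz transformations preserving $L$. It acts isometrically on $V_{\rm in}$. It is discrete and of finite covolume in $O(s,1)$, and it is cocompact if $K\ne\mathbb Q$ [12]. Such groups are called **arithmetic of simplest type**.

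For any ball $\mathcal W\subset V_{\rm in}$ centered at the origin, the cut-and-project set

$$
P_{\mathcal W}=\{v\in L:\ v_{\rm in}\in\mathcal W\}\tag{2}
$$

is invariant under $O(q,L)$. It is a Meyer set with pure-point diffraction [1]. It is aperiodic if $K\neq\mathbb Q$, and it is the lattice $L$ itself if $K=\mathbb Q$.

## III. Spacetime Quasicrystals: Classification

**Theorem 1.** *Let $d\ge3$, and let $G\subset O(s,1)$ be irreducible.*

*(a) $G$ is a group of quasi-symmetries of some FLC Delone set if and only if $G\subset O(q,L)$ for an arithmetic scheme $(K,q,L)$.*

*(b) If $P$ is any such set, the scheme can be chosen with $L$ generated by $P-P$, and then $P$ lies in a translate of $P_{\mathcal W}$ for some ball $\mathcal W$. In particular, $P$ is a Meyer set.*

Eq. (2) proves the "if" part. For the rest, fix $P$ and $G$, and translate $P$ so that $0\in P$.

### A. The Lattice

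Let $L$ be the group generated by $D$, and let $L_{\mathbb Q}\subset V$ be its rational span. For an additive map $\phi$ from $L$ to a normed space, put

$$
\omega(t)=\max\{|\phi(v)|:\ v\in D,\ |v|\le t\}.
$$

The following chaining argument is essentially due to Lagarias [7].

**Lemma 1.** *$L$ is finitely generated, and $\omega(at)\le4a\,\omega(t)$ for $a\ge1$ and $t\ge3R$. In particular, $|\phi(v)|\le C|v|$ on $D$.*

*Proof.* Take $x,y\in P$ with $|x-y|\le at$. Cut the segment between them into $\lceil3a\rceil\le4a$ equal pieces, and move each division point by at most $R$ into $P$. This writes $x-y$ as a sum of at most $4a$ elements of $D$, each of length at most $t/3+2R\le t$. The inequality follows. Taking $t=3R$ and using FLC gives the other two claims. ∎

Next we find the field, by a standard argument (compare [13]). Let $A$ be the rational span of $G$ in ${\rm End}(V)$. It acts faithfully on $L_{\mathbb Q}$, so it is finite-dimensional.

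Every nonzero two-sided ideal of $A$ has real span ${\rm End}(V)$. A product of two such ideals is therefore nonzero, and so $A$ is simple. Its center consists of real scalars, and is a number field $K\subset\mathbb R$. The simple algebra $A\otimes_K\mathbb R$ maps onto ${\rm End}(V)$, so $\dim_KA=d^2$.

For each embedding $\sigma:K\to\mathbb C$ we have $A\otimes_{K,\sigma}\mathbb C\cong M_d(\mathbb C)$. This gives an irreducible representation $\rho_\sigma$ on $U_\sigma=\mathbb C^d$, with $U_{\rm id}=V\otimes\mathbb C$. It stays irreducible on each finite-index subgroup of $G$, since such a subgroup spans $A$ over $K$.

The module $L_{\mathbb Q}\otimes_{K,\sigma}\mathbb C$ is a sum of $m$ copies of $U_\sigma$, where $\dim_KL_{\mathbb Q}=md$. So for every $\sigma$ there are $m\geq1$ linearly independent additive maps

$$
\phi:L_{\mathbb Q}\to U_\sigma,\qquad\phi(av)=\rho_\sigma(a)\phi(v)\quad(a\in A).\tag{3}
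$$

### B. The Non-Crystallographic Symmetry

The key step is the following lemma, proved in Appendix A.

**Lemma 2.** *If $\rho_\sigma(G)$ is unbounded, every map (3) is the restriction of a real-linear map $V\to U_\sigma$.*

First take $\sigma={\rm id}$. A linear map $V\to V\otimes\mathbb C$ commuting with $G$ is a scalar, so $m=1$. Hence $V_K:=L_{\mathbb Q}$ is the $K$-span of a basis of $V$, and $A={\rm End}_K(V_K)$.

Now take $\sigma\ne{\rm id}$. A nonzero map (3) obeys $\phi(cv)=\sigma(c)\phi(v)$ for $c\in K$, so it is not real-linear. Thus $\rho_\sigma(G)$ is bounded, and its eigenvalues have modulus one. It follows that

$$
\sigma({\rm tr}\,g^{-1})=\overline{\sigma({\rm tr}\,g)}.
$$

But ${\rm tr}\,g^{-1}={\rm tr}\,g$ for a Lorentz matrix, and these traces span ${\rm tr}\,A=K$ over $\mathbb Q$. So $K$ is totally real.

The $G$-invariant quadratic forms on $V$ make up a line, cut out by linear equations over $K$. Some nonzero multiple $q$ of the Minkowski form is therefore $K$-valued on $V_K$. For $\sigma\ne{\rm id}$, the form $q_\sigma$ is invariant under a bounded, absolutely irreducible group, so it is definite. Multiplying $q$ by an element of $K$ with suitable signs gives an arithmetic scheme with $G\subset O(q,L)$. This proves Theorem 1(a).

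### C. The Window

It remains to bound $x_{\rm in}$ for $x\in P$, and we may assume $K\ne\mathbb Q$. The idea is that $P$ has nearby points in *every* frame $g\in G$. Hopping to such a point changes $x_{\rm in}$ by a bounded amount, however large the boost. We show that a fixed number of hops from any starting point reaches a fixed positive fraction of $P$, measured with a suitable weight.

Let $E=\{u\in D:0<|u|\le3R\}$, a finite set. For $x\in P$ and $g\in G$, apply (1) to $g^{-1}P$ and a ball centered at distance $2R$ from $g^{-1}x$. This gives a vector

$$
u(x,g)\in E\qquad\text{with}\qquad x+g\,u(x,g)\in P.\tag{4}
$$

Let $\mu$ be a symmetric, finitely supported probability measure on $G$ whose support spans $A$ over $\mathbb Q$. Let $\nu_n$ be the law of $g_1\cdots g_nu$, where the $g_i$ have law $\mu$, the vector $u$ is uniform in $E$, and all are independent. Write $*$ for additive convolution on $L$. Appendix B proves the following.

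**Lemma 3.** *There are constants $k$ and $C_1$ with this property. For each large integer $j$ there are an integer $n$, a scale $S$ tending to infinity with $j$, and a function $\Psi:V\to(0,\infty)$, such that $\nu=\nu_n^{*k}*\nu_j^{*k}$ satisfies:*

1. *$\sum_{z\in L}\max\{\nu(z)-\Psi(z),0\}\to0$ as $j\to\infty$;*
2. *$\Psi(x+y)\le2^{d+1}\Psi(x)$ whenever $|y|\le S$;*
3. *$\sum_{x\in P}\Psi(x)\le C_1$.*

Starting at $x\in P$, make $2k$ hops of the form (4), with independent random frames. In the first $k$ hops let $g$ be a product of $n$ samples of $\mu$, and in the last $k$ a product of $j$ samples. Each transition probability is at most $|E|$ times the corresponding value of $\nu_n$ or $\nu_j$. The probability of ending at $y$ is therefore at most $|E|^{2k}\nu(y-x)$.

Since $G$ acts isometrically on $V_{\rm in}$, the walk always ends in

$$
P(x)=\{y\in P:\ |y_{\rm in}-x_{\rm in}|\le c_0\},\qquad c_0=2k\max_{u\in E}|u_{\rm in}|.
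$$

Suppose $x_1,\dots,x_I\in P$ have internal positions pairwise more than $2c_0$ apart, so that the sets $P(x_i)$ are disjoint. Once $S\ge\max_i|x_i|$, properties 1 and 2 give

$$
1\le|E|^{2k}\sum_{y\in P(x_i)}\nu(y-x_i)\le2^{d+1}|E|^{2k}\sum_{y\in P(x_i)}\Psi(y)+o(1).
$$

Sum over $i$, use property 3, and let $j\to\infty$. We obtain $I\le2^{d+1}|E|^{2k}C_1$. An unbounded set of internal positions would allow arbitrarily large $I$. So the internal positions lie in a ball, which proves Theorem 1(b). ∎

## IV. Other Implications

### A. Forbidden Symmetries

The finite non-crystallographic reflection groups $I_2^n$, $H_3$ and $H_4$ all occur in Euclidean quasicrystals. In spacetime there is a real restriction. By Theorem 1, a discrete group of finite covolume occurs if and only if it has finite index in some $O(q,L)$.

* No non-arithmetic lattice occurs. The triangle group $[13,3]$ is one example [14].
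* A non-cocompact lattice can occur only with $K=\mathbb Q$. This excludes $[5,3,6]$, which has a cusp and contains a rotation of irrational trace.

Both groups preserve finitely generated modules spanning $V$. Nevertheless, neither is a group of quasi-symmetries of any FLC Delone set.

### B. Diffraction

Let $\eta(v)$ be the number per unit volume of points $x\in P$ with $x+v\in P$. The diffraction measure is the Fourier transform of $\sum_v\eta(v)\delta_v$.

**Corollary.** *In the setting of Theorem 1, suppose $\eta$ exists and is $G$-invariant, as happens when $P$ has uniform patch frequencies. Then the diffraction is a pure-point measure plus a constant multiple of Lebesgue measure.*

*Proof.* The function $\eta$ is positive definite on $L$. It is therefore the Fourier transform of a finite $G$-invariant measure on the dual torus $\mathbb T$. Let $Z\subset\mathbb T$ be the union of the translates of $V_{\rm in}$ by torsion points. Split the measure into its part $\pi_0$ on $Z$ and its part $\pi_1$ off $Z$.

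Fix $u\in L\setminus\{0\}$, and define $\nu_n$ using $E=\{u\}$. By (B1) in Appendix B and compactness, $\widehat\nu_n\to0$ pointwise off $Z$. Invariance and dominated convergence give

$$
\widehat\pi_1(u)=\int\widehat\nu_n\,d\pi_1\longrightarrow0.
$$

So $\eta=\widehat\pi_0+c\,\delta_0$ for some $c\ge0$.

Let $H$ be the product of $V_{\rm in}$ and the profinite completion of $L$. Then $L$ is dense in $H$, and the character group of $H$ maps bijectively onto $Z$. Thus $\widehat\pi_0$ extends to a continuous positive definite function on $H$. By Theorem 1(b), this function has compact support. A cut-and-project comb with such a weight has pure-point Fourier transform [15]. The remaining term $c\,\delta_0$ gives the constant background. ∎

### C. Local Scale Invariance

Following [1, 2], $P$ is **locally scale invariant** if there are $\lambda>1$ and a set $P'$, mutually locally derivable with $P$, such that $\lambda P'$ has the same patches as $P$. Ref. [2] rules this out for spherical windows. For irreducible groups we can decide the question for all FLC Delone sets.

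**Theorem 2.** *An irreducible $G$ is a group of quasi-symmetries of a locally scale invariant FLC Delone set if and only if it preserves a lattice in $V$.*

*Proof.* Suppose first that $P$ is such a set, and put $\widetilde P=\lambda P'$. The **type** of a point is the patch of radius $R_2$ around it. Call $y\in\widetilde P$ a **child** of $x\in P$ if $|y-\lambda x|\le\lambda R$. Every $x$ has a child, and every $y$ has a parent.

Choose $R_2\ge R+R_2/\lambda+R_1$, where $R_1$ is the range of the local rule. Then the type of $x$ determines the types of its children and their offsets $t=y-\lambda x$. We obtain a finite directed graph on the types, with edges labelled by offsets. Every vertex has incoming and outgoing edges.

Let $D_{ab}$ be the set of differences between points of types $a$ and $b$. It is the same for $P$ and $\widetilde P$, so

$$
D_{a'b'}=\bigcup_{a\xrightarrow{t}a',\ b\xrightarrow{t'}b'}\big(\lambda D_{ab}+t-t'\big).\tag{5}
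$$

Since $D$ is infinite, two distinct elements of $D$ arise with the same $t-t'$. Subtracting shows that $\lambda$ maps a nonzero element of $L$ into $L$, so $\lambda\in K$. After a common shift, all labels then lie in $V_K$.

Assume $K\neq\mathbb Q$. Choose $\sigma\ne{\rm id}$, and put $\gamma=\sigma(\lambda)\ne\pm1$. The set $D^\sigma$ is bounded, by Theorem 1(b). Take a nonzero $v$ in some $D_{aa}$, and follow the same path from both endpoints. This gives $\lambda^nv\in D$ for all $n\ge0$, so $|\gamma|<1$. Grouping edges in pairs, we may assume $0<\gamma<1$.

Iterating (5) now shows that the closure of $D^\sigma$ is $Y-Y$. Here $Y$ is the compact set of sums $\sum_{i\ge0}\gamma^it_i^\sigma$ along infinite backward paths.

We claim that the convex hull of $Y$ is a polytope. The argument is the usual one from discounted dynamic programming. For a linear functional $\ell$, let $m_a$ be its maximum over paths ending at $a$. Then

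$$
m_a=\max_{b\xrightarrow{t}a}\big(\ell(t^\sigma)+\gamma m_b\big).
$$

Select a maximizing incoming edge at each vertex. Following the selected edges backward from $a$ attains $m_a$. There are only finitely many selections, so a single finite subset of $Y$ attains the maximum of every $\ell$. This proves the claim.

The closed convex hull of $D^\sigma$ is therefore a polytope spanning $V_\sigma$. The infinite group $G$ acts faithfully on $V_\sigma$ and permutes its vertices, which is impossible. Hence $K=\mathbb Q$, and $G$ preserves the lattice $L$.

Conversely, suppose $G$ preserves a lattice, which we identify with $\mathbb Z^d$. We use a period-doubling pattern, similar to those in [8]. Let $P$ consist of the nonzero $x\in\mathbb Z^d$ for which the largest $i$ with $x\in2^i\mathbb Z^d$ is even. This is a $G$-invariant FLC Delone set.

It is mutually locally derivable with $P'=\tfrac12\mathbb Z^d\setminus P$, because any point of either set locates the grid $\tfrac12\mathbb Z^d$. Moreover $2P'=P\cup\{0\}$. Looking near $(2^i,0,\dots,0)$, for large even and odd $i$, shows that this set has the same patches as $P$. ∎

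## V. Examples of Spacetime Quasicrystals

### A. Example 1: $(3+1)$ Dimensions from ${\rm I}_{7,1}$

Let $\tau=(1+\sqrt5)/2$, $K=\mathbb Q(\sqrt5)$ and $L=\mathbb Z[\tau]^4$. Take

$$
q=\frac{1}{\sqrt5}\Big(-x_0^2+\tau\,(x_1^2+x_2^2+x_3^2)\Big),
$$

which is a rescaling of a form studied by Bugaenko [16]. Its conjugate is positive definite. For $x=a+b\tau$,

$$
{\rm Tr}\Big(\frac{\tau x^2}{\sqrt5}\Big)=(a+b)^2+b^2,\qquad
{\rm Tr}\Big(\frac{-x^2}{\sqrt5}\Big)=a^2-(a+b)^2.
$$

So $(L,{\rm Tr}\,q)$ is exactly ${\rm I}_{7,1}$. Reflections in the four roots

$$
(1,\tau,0,0),\quad(0,-1,1,0),\quad(0,0,-1,1),\quad(0,0,0,-1)
$$

preserve $L$. Consecutive mirrors meet at angles $\pi/5$, $\pi/3$ and $\pi/4$, and the other pairs are orthogonal. They generate the cocompact Coxeter group $[5,3,4]$.

The weighted constructions of [2] apply with this full symmetry. The weight $\exp(-\pi|v_{\rm in}|^2)$ gives a self-dual quasicrystal. Power-law weights give global scale invariance with factor $\tau$, since multiplication by $\tau$ preserves $L$ and acts on $V_{\rm in}$ as $-1/\tau$.

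### B. Example 2: $(4+1)$ Dimensions from ${\rm II}_{9,1}$

Write ${\rm II}_{9,1}={\rm II}_{1,1}\oplus E_8$. On the first summand, take a null basis with $\langle u,v\rangle=-1$, and set $Ju=v$, $Jv=2u$. On $E_8$, let $w$ act by $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto-e_1$, and likewise on $e_5,\dots,e_8$. There, set $J=w+w^{-1}$.

Then $J$ is integral and self-adjoint, with $J^2=2$. Its eigenspaces have signatures $(4,1)$ and $(5,0)$. This is an arithmetic scheme over $\mathbb Q(\sqrt2)$, with cocompact symmetry and scale factor $1+\sqrt2$.

### C. All Self-Dual Lorentzian Lattices

The next result answers the question of [2] for self-dual lattices, in the case of groups acting irreducibly on physical spacetime. As in [2], a splitting is **totally irrational** if neither summand contains a nonzero lattice vector. The proof is in Appendix C.

**Theorem 3.** *Let $\Lambda$ be self-dual of signature $(N-1,1)$, and let $3\le d<N$. Consider totally irrational orthogonal splittings $V_{\rm ph}\oplus V_{\rm in}$ with $V_{\rm ph}\cong\mathbb R^{d-1,1}$.*

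*(a) There is a splitting whose stabilizer in ${\rm Aut}(\Lambda)$ acts irreducibly on $V_{\rm ph}$ if and only if $d$ divides $N$.*

*(b) Every such stabilizer is cocompact in $O(d-1,1)$. It is the centralizer of a totally real field of degree $N/d$, acting on $\Lambda\otimes\mathbb Q$ by self-adjoint maps.*

Even self-dual Lorentzian lattices have $N\equiv2\pmod 8$, so none of them works for $d=4$. Example 1 has the smallest possible rank for $d=4$. For ${\rm II}_{9,1}$, the only possible dimension is $d=5$.

### D. The Exception: $(1+1)$ Dimensions

Take the golden L-shaped translation surface [17]. It has affine automorphisms with derivatives $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\tau&1\end{smallmatrix}\right)$. Their product is pseudo-Anosov, with trace $2+\tau^2$ and conjugate trace $2+\tau^{-2}>2$.

Pass to a power that fixes a nonsingular point $p$. Its stretch factor $\lambda$ has a positive conjugate $\lambda'\notin\{1,\lambda,\lambda^{-1}\}$.

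Let $a(u)$ and $b(v)$ be the unstable and stable leaves through $p$, parametrized by signed length from $p$. They avoid the cone points, since otherwise cone points would accumulate at $p$. Using $(u,v)$ as null coordinates on $\mathbb R^{1,1}$, define

$$
P=\{(u,v):\ a(u)=b(v)\}.
$$

This set is invariant under the boost $g(u,v)=(\lambda u,\lambda^{-1}v)$. It is relatively dense, because the foliations are minimal: every sufficiently long unstable segment crosses every stable segment of unit length.

A difference $(\Delta u,\Delta v)$ of two points of $P$ gives a closed curve of length $|\Delta u|+|\Delta v|$ and holonomy $(\Delta u,-\Delta v)$. Curves of bounded length represent finitely many homology classes. So $P$ is an FLC Delone set.

However, $P$ is not Meyer. Since $\lambda'$ is an eigenvalue of $g$ on $L\otimes\mathbb R$, there is a nonzero additive map $\phi:L\to\mathbb R$ with $\phi\circ g=\lambda'\phi$. On the difference set of a Meyer set, every additive map is linear up to a bounded error [7]. The linear part would be an eigenfunctional of $g$ with eigenvalue $\lambda'$, hence zero. Then $\phi(D)$ would be bounded and invariant under multiplication by $\lambda'$, forcing $\phi=0$.

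Thus a cocompact group of boosts in $1+1$ dimensions need not have bounded conjugates, and need not force the Meyer property.

## VI. Remarks

The inclusion in Theorem 1(b) cannot be replaced by equality. Any union of $G$-orbits lying between $P_{\mathcal W}$ and $P_{2\mathcal W}$ satisfies the hypotheses. Irreducibility cannot simply be dropped either, since one may take the product of a quasicrystal with a non-Meyer FLC set on an extra spatial line.

We have not classified the reducible symmetry groups, which include those of the $(3+1)$D examples in [2]. We also leave open whether FLC is automatic for Delone sets with cocompact symmetry when $d\ge3$.

Theorem 3 constrains the proposal in [2] that our universe is an irrational slice of $\mathbb R^{9,1}/{\rm II}_{9,1}$. For every totally irrational $(3+1)$D slice, the lattice automorphisms preserving it also preserve a nonzero proper subspace of it. The torus $\mathbb R^{7,1}/{\rm I}_{7,1}$ has slices without this feature.

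## Appendix A: Proof of Lemma 2

Write $\rho=\rho_\sigma$ and $U=U_\sigma$, and assume $\phi\ne0$. We show that a large-scale limit of $\phi$ is linear, and then that $\phi$ itself is.

**Step 1: growth.** The group $\rho(G)$ contains a basis of ${\rm End}(U)$. If its traces were bounded, nondegeneracy of the trace pairing would make $\rho(G)$ bounded. Hence there are $g_0\in G$ and a nonzero covector $\ell$ with

$$
\ell\rho(g_0)=\alpha\ell,\qquad|\alpha|>1.
$$

The invariant set $\phi(D)$ spans $U$, so $\ell\phi(v)\ne0$ for some $v\in D$. Since $g_0^nv\in D$, we get $\omega(\|g_0\|^n|v|)\ge c|\alpha|^n$. Therefore $\omega(t)/t^\beta\to\infty$ for some $\beta\in(0,1)$.

**Step 2: a scaling limit.** Choose $t_j\to\infty$ so that $t_j$ maximizes $\omega(t)/t^\beta$ on $[1,t_j]$. Together with Lemma 1, this gives

$$
\omega(at_j)\le\Theta(a)\,\omega(t_j)\quad(a\ge1/t_j),\qquad\Theta(a)=a^\beta+4a.
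$$

Pick $x_j,y_j\in P$ with $|y_j-x_j|\le t_j$ and $|\phi(y_j-x_j)|=\omega(t_j)$. Let $[x]$ denote a point of $P$ nearest to $x$, and define

$$
f_j(x)=\frac{\phi\big([x_j+t_jx]-x_j\big)}{\omega(t_j)}.
$$

Because $gD=D$, for every $g\in G$ we have

$$
|\rho(g)(f_j(x)-f_j(y))|\le\Theta\big(|g(x-y)|+2R\|g\|/t_j\big).
$$

Taking $g=1$, the Arzelà–Ascoli argument gives a subsequence converging locally uniformly to a continuous map $f:V\to U$. We have $f(0)=0$, and $|f|=1$ at some point of the closed unit ball. Moreover

$$
|\rho(g)(f(x)-f(y))|\le\Theta(|g(x-y)|)\qquad(g\in G).\tag{A1}
$$

**Step 3: the limit is linear.** Since $|\det g_0|=1$, there is a nonzero $\xi\in V$ with $g_0^n\xi$ bounded for $n\ge0$. For $h\in G$, put $\ell_h=\ell\rho(h)^{-1}$. Applying (A1) with $g=g_0^nh^{-1}$ shows that

$$
|\alpha|^n\,\big|\ell_h\big(f(x+t\,h\xi)-f(x)\big)\big|
$$

is bounded in $n$. So $\ell_hf$ is constant in the direction $h\xi$.

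By (A1), $f$ grows at most linearly, so it is a tempered distribution. Its Fourier transform obeys

$$
p(h\xi)\ \ell_h\widehat f(p)=0\qquad(h\in G),\tag{A2}
$$

where $p\in V^*$ is the momentum.

For each $p\ne0$, the covectors $\ell_h$ with $p(h\xi)\ne0$ span $U^*$. Otherwise, some $u\ne0$ would satisfy $p(h\xi)\,\ell(\rho(h)^{-1}u)=0$ for all $h$. The identity component of the Zariski closure of $\{(h,\rho(h))\}$ is an irreducible variety. One of the two factors would thus vanish on a finite-index subgroup of $G$. That contradicts the irreducibility of this subgroup on $V$ or on $U$.

Hence (A2) forces $\widehat f$ to be supported at the origin. So $f$ is a polynomial, and by its growth it is linear. Rescaling $x-y$ in (A1) now gives

$$
\|\rho(g)fg^{-1}\|\le4\qquad(g\in G).
$$

**Step 4: $\phi$ is linear up to a bounded error.** Let $B$ be the complex vector space of real-linear maps $V\to U$ with bounded $G$-orbit. By Step 3, $B\neq0$. Give $B$ an invariant Hermitian norm.

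Evaluation $B\otimes_{\mathbb R}V\to U$ is equivariant and onto. By Chevalley's theorem, a tensor product of semisimple representations in characteristic zero is semisimple. So evaluation has an equivariant section, and $\phi$ lifts to an additive equivariant map $\psi:L\to B\otimes V$.

Since $G$ acts unitarily on $B$, Lemma 1 gives

$$
|(1\otimes g)\psi(v)|=|\psi(gv)|\le C|gv|\qquad(v\in D,\ g\in G).
$$

Put $g=g_jh$, where $g_j/\|g_j\|$ tends to a rank-one matrix. Dividing by $\|g_j\|$ and passing to the limit, we obtain

$$
|(1\otimes\zeta)\psi(v)|\le C|\zeta(v)|\qquad(v\in D)\tag{A3}
$$

for every $\zeta$ in the $G$-orbit of some nonzero covector.

By Sec. II B, this orbit contains $d+1$ covectors in general position. After rescaling them, we may assume that $\zeta_1,\dots,\zeta_d$ is a basis and $\zeta_0=\zeta_1+\dots+\zeta_d$. By (A3) and Lipschitz extension, there are Lipschitz functions $F_i:\mathbb R\to B$ with

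$$
(1\otimes\zeta_i)\psi(x)=F_i(\zeta_i(x))\qquad(x\in P).
$$

Since $P$ is relatively dense, it follows that

$$
F_0(a_1+\dots+a_d)=F_1(a_1)+\dots+F_d(a_d)+O(1)
$$

uniformly on $\mathbb R^d$. Setting variables to zero gives $F_i=F_0+O(1)$, and then $F_0(a+a')=F_0(a)+F_0(a')+O(1)$.

By Hyers' theorem [18], such a function is within a bounded distance of an additive one. That additive function is locally bounded, hence equal to $a\mapsto ab$ for some $b\in B$. Thus $\psi(v)=b\otimes v+O(1)$, and so $\phi(v)=b(v)+O(1)$, on $D$.

**Step 5: the error vanishes.** For each $g$, the linear map $\rho(g)b-bg$ is bounded on the relatively dense set $D$, so it is zero. Therefore $(\phi-b)(D)$ is a bounded $G$-invariant subset of $U$. If it contained a nonzero vector, it would span $U$ and make $\rho(G)$ bounded. Hence $\phi=b$. ∎

## Appendix B: Proof of Lemma 3

Let $L^\vee$ be the dual of $L$ under the bilinear form $\langle\cdot,\cdot\rangle$ of ${\rm Tr}\,q$. It is commensurable with $L$. The dual torus of $L$ is $\mathbb T=(V\oplus V_{\rm in})/L^\vee$, which we give volume one. Write

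$$
\widehat\nu_n(\theta)=\sum_z\nu_n(z)e^{2\pi i\langle z,\theta\rangle}.
$$

Let $\Omega(X,\delta)\subset\mathbb T$ be the set of points $\theta_0+h+w$, where:

* $\theta_0$ is a torsion point of order at most $X$;
* $h\in V_{\rm in}$ and $|h|\le X$;
* $w\in V$ and $|w|\le\delta$.

For $X\ge1$ there are at most $X^{N+1}$ such torsion points. Hence ${\rm vol}\,\Omega(X,\delta)\ll X^{2N}\delta^d$. Implied constants below never depend on $j$.

**The cited theorem.** We use the following form of [9, Theorem 1.1 and Corollary 1.5]. Let $\mu$ be a finitely supported probability measure on ${\rm GL}(N,\mathbb Z)$. Suppose the group it generates is strongly irreducible on $\mathbb Q^N$ and has semisimple Zariski closure. Then there are $C,\kappa>0$ such that the following holds.

Suppose the law of the $n$-step walk from $\theta\in\mathbb R^N/\mathbb Z^N$ has a Fourier coefficient of modulus at least $t\in(0,\frac12)$ at $u\ne0$, and that $n\ge C\log(\|u\|/t)$. Then $\theta=\theta_0+h+w$. Here $\theta_0$ is torsion, $h$ lies in the sum of the irreducible summands of $\mathbb R^N$ on which the group is bounded, and $w$ lies in the sum of the others. The order of $\theta_0$ and the norm of $h$ are at most $(\|u\|/t)^C$, and $|w|\le e^{-\kappa n}$.

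We check the hypotheses for the group $G_1$ generated by the support of our $\mu$. It spans ${\rm End}(V)$, so it is irreducible, and Sec. III B applies to each of its finite-index subgroups. The rational span of such a subgroup is ${\rm End}_{K'}(L_{\mathbb Q})$, where $K'\subset K$ and $\dim_{K'}L_{\mathbb Q}=d$. Thus $K'=K$, and the subgroup acts irreducibly on $L_{\mathbb Q}$ over $\mathbb Q$.

The Zariski closure of $G_1$ is reductive, because $V\oplus V_{\rm in}$ is semisimple. The center of its identity component acts on each $V_\sigma$ by a scalar preserving $q_\sigma$, hence by $\pm1$. So the closure is semisimple. The bounded summands make up $V_{\rm in}$.

Since $E$ is finite and $\mu$ is symmetric, there are therefore $C_0\ge1$ and $0<\kappa\le1$ such that

$$
|\widehat\nu_n(\theta)|\ge t,\quad 0<t<\tfrac12,\quad n\ge C_0\log\tfrac1t
\quad\Longrightarrow\quad\theta\in\Omega(t^{-C_0},e^{-\kappa n}).\tag{B1}
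$$

This also holds when $K=\mathbb Q$, with $V_{\rm in}=0$.

**Step 1: the long hops.** Choose $M\ge1$ so that every $\nu_n$, $n\geq1$, is supported in $|z|\le e^{Mn}$. For large $j$, set

$$
S=e^{Mj},\qquad n=\lceil Mj/\kappa\rceil,\qquad X=e^{\kappa j/(3r)},\qquad t_0=X^{-1/C_0},
$$

and write $\Omega_i=\Omega(X,i/S)$. We have $n\ge j\ge C_0\log(1/t_0)$, so (B1) gives

$$
|\widehat\nu_n|<t_0\quad\text{outside }\Omega_1.\tag{B2}
$$

**Step 2: uniqueness of $w$.** Every nonzero $z\in L^\vee$ satisfies $|z|\,|z_{\rm in}|^{r-1}\gg1$. Indeed, a nonzero coordinate of $z$ in a $K$-basis lies in a fixed fractional ideal, so its field norm is bounded away from zero.

Take two representations of one point of $\Omega(X,3e^{-\kappa j})$. Multiplying $(w-w')+(h-h')$ by the orders of both torsion points gives a vector $z\in L^\vee$ with

$$
|z|\le6X^2e^{-\kappa j},\qquad|z_{\rm in}|\le2X^3.
$$

Then $|z|\,|z_{\rm in}|^{r-1}\ll X^{-1}$. For large $j$ this forces $z=0$, so $w=w'$.

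**Step 3: the short hops.** Suppose $\theta\in\Omega_3$ and $|\widehat\nu_j(\theta)|\ge t$, with $t_0\le t<\frac12$. By (B1) and Step 2, $\theta\in\Omega(t^{-C_0},3/S)$. Hence

$$
{\rm vol}\{\theta\in\Omega_3:\ |\widehat\nu_j(\theta)|\ge t\}\ll t^{-2NC_0}S^{-d}.
$$

For $t<t_0$, the same bound follows from the volume of $\Omega_3$. For $t\ge\frac12$, it follows by monotonicity. Integrating over $t$, we obtain

$$
\int_{\Omega_3}|\widehat\nu_j|^{\,l}\,d\theta\ll S^{-d}\qquad\text{for each fixed }l>2NC_0.\tag{B3}
$$

**Step 4: the majorant.** Convolve the indicator of $\Omega_2$, along $V$, with a smooth probability density supported in $|w|\le1/S$ and obtained by rescaling a fixed one. The result $\chi$ takes values in $[0,1]$, equals $1$ on $\Omega_1$, and vanishes outside $\Omega_3$. Derivatives of order $i$ along $V$, of both $\chi$ and $\widehat\nu_j$, are $O(S^i)$.

Take $k>2NC_0+d+1$. For $z\in L$, set

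$$
\Phi(z)=\int_{\mathbb T}\chi(\theta)\,\widehat\nu_j(\theta)^k\,e^{-2\pi i\langle z,\theta\rangle}\,d\theta.
$$

Eq. (B3) gives $|\Phi(z)|\ll S^{-d}$. We may also integrate by parts $d+1$ times, along a unit vector of $V$ whose pairing with $z$ is comparable to $|z|$. Each resulting term keeps at least $k-d-1$ undifferentiated factors of $\widehat\nu_j$. Applying (B3) again, we get

$$
|\Phi(z)|\le C_2\,S^{-d}(1+|z|/S)^{-d-1}.
$$

Define

$$
\Psi(x)=C_2\sum_y\nu_n^{*k}(y)\,S^{-d}\big(1+|x-y|/S\big)^{-d-1}.
$$

Property 2 follows from the triangle inequality. Property 3 follows because $P$ is uniformly separated.

Finally, Fourier inversion and (B2) give

$$
\nu(z)\le|(\nu_n^{*k}*\Phi)(z)|+t_0^k\le\Psi(z)+t_0^k.
$$

The support of $\nu$ lies in the region $|z|\le2ke^{Mn}$, $|z_{\rm in}|\le c_0$, which contains $O(e^{dMn})$ points of $L$. The sum in property 1 is therefore

$$
\ll\exp\Big(dMn-\frac{k\kappa j}{3rC_0}\Big).
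$$

Since $n\le(M/\kappa+1)j$, this tends to zero once the constant $k$ is large enough. ∎

## Appendix C: Proof of Theorem 3

**Necessity, and part (b).** Let $G$ be the stabilizer of such a splitting. Projection to $V_{\rm ph}$ is injective on $\Lambda$. A large spherical window gives a $G$-invariant FLC Delone set whose differences generate the projection of $\Lambda$. Theorem 1 then gives $N=d\,[K:\mathbb Q]$, so $K\neq\mathbb Q$.

The eigenspaces $V_\sigma$ of $K$ on $\Lambda\otimes\mathbb R$ are irreducible, self-dual $G$-modules. They are pairwise inequivalent, because the traces span $K$. Hence they are mutually orthogonal, and $V_{\rm id}=V_{\rm ph}$.

So $K$ acts by self-adjoint maps, and the form on $\Lambda$ is the trace of a $G$-invariant form over $K$. That form must be a multiple of $q$. Both $G$ and the centralizer of $K$ therefore equal $O(q,\Lambda)$, which is cocompact.

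**Sufficiency.** Let $N=rd$, with $r\ge2$. Whether $\Lambda$ is odd or even, $\Lambda\otimes\mathbb Q$ is the diagonal form $\langle-1,1,\dots,1\rangle$. It suffices to write this form as ${\rm Tr}_{K/\mathbb Q}\,q$, with $K$ and $q$ as in Sec. II C, since we may then take $L=\Lambda$. We use the method of transfers, as in [19].

First we find a totally real field $K$ of degree $r$ and discriminant $\Delta$, and an element $\delta\in K$ with exactly one negative conjugate, such that

$$
\Delta^d\,N_{K/\mathbb Q}(\delta)\equiv-1\quad\text{modulo squares}.\tag{C1}
$$

We use Hilbert's irreducibility theorem in the form that irreducible rational specializations are dense in the real parameter space.

* **$d$ even.** Choose an irreducible rational polynomial $x^r+c_1x^{r-1}+\dots+c_{r-1}x-(-1)^r$ with one negative root and $r-1$ positive roots. Let $\delta$ be the negative root, and let $K=\mathbb Q(\delta)$. Then $\delta$ has norm $-1$.

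* **$d$ odd.** Consider $r\times r$ matrices that are self-adjoint for $\langle-1,1,\dots,1\rangle$. Their generic characteristic polynomial is irreducible, because the generic symmetric determinant is irreducible over $\mathbb C$. Choose a rational such matrix $J$, with irreducible characteristic polynomial, close to a real diagonal matrix with distinct entries. Then $K=\mathbb Q[J]$ is totally real, and the form on $\mathbb Q^r\cong K$ equals ${\rm Tr}(\delta x^2)$ for some $\delta$. Its signature shows that $\delta$ has one negative conjugate, and its determinant gives (C1).

Embed $K$ in $\mathbb R$ so that $\delta<0$, and let $q_0=\langle\delta,1,\dots,1\rangle$ have rank $d$. By (C1), ${\rm Tr}\,q_0$ has the required determinant and signature. Its Hasse invariant is wrong at a finite set $\Sigma$ of primes, and $|\Sigma|$ is even by Hilbert reciprocity.

Choose one prime of $K$ above each $p\in\Sigma$. In rank at least three, the Hasse invariants of a form over a number field can be changed at any finite set of finite primes of even size, keeping its determinant and signatures [20, 63:23 and 72:1]. Let $q$ be obtained from $q_0$ by changing them at the chosen primes.

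Milnor [21, Theorem 2.3] showed that, over a finite extension of $\mathbb Q_p$, inequivalent forms of equal rank and determinant have inequivalent traces to $\mathbb Q_p$. By Witt cancellation, the Hasse invariants of ${\rm Tr}\,q$ and ${\rm Tr}\,q_0$ therefore differ exactly on $\Sigma$. The Hasse–Minkowski theorem now gives ${\rm Tr}\,q\cong\Lambda\otimes\mathbb Q$. ∎
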